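\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Cla}{Claim}
\newcommand{\F}{\mathbb F_3}

\title{Edge-critical uniquely 3-colorable planar graphs:\\
edge density five halves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the largest number of edges in an edge-critical uniquely
3-colorable planar graph of order $n$. In 1977, Mel'nikov and Steinberg
asked for the value of $f(n)$. The known bounds place
$\limsup f(n)/n$ between $7/3$ and $5/2$.

We solve this problem asymptotically. First, we give a construction
showing that $f(n)\ge 5n/2-40\sqrt n$ for every $n\ge3$. Second, we
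prove that $f(n)\le 5n/2-(n/4)^{1/4}$. Hence $f(n)/n$ tends to $5/2$,
and no linear function agrees with $f(n)$ for infinitely many $n$.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges.
Undefined terms can be found in~\cite{Bondy2008}. We write $V(G)$ and
$E(G)$ for the sets of vertices and edges of a graph $G$, and we call
$|V(G)|$ its \emph{order}. Our colors are the elements of the field
$\F=\{0,1,2\}$. Under a map $\varphi:V(G)\to\F$, an edge is
\emph{monochromatic} if its two ends receive the same color. The map
$\varphi$ is a \emph{3-coloring} if no edge is monochromatic.

A graph is \emph{uniquely 3-colorable} if its chromatic number is three
and any two of its 3-colorings differ by a permutation of the colors.
Such a graph $G$ is \emph{edge-critical} if there is no edge $e$ for
which $G-e$ is uniquely 3-colorable. For $n\ge3$, let $f(n)$ denote the
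maximum number of edges in an edge-critical uniquely 3-colorable planar
graph of order $n$.

Aksionov~\cite{Aksionov1977} conjectures that $f(n)=2n-3$.
Mel'nikov and Steinberg~\cite{Melnikov1977} give a counterexample with
$16$ vertices and $30$ edges. They ask for the exact upper bound on the
number of edges, and in particular whether $f(n)=9n/4-6$ for $n\ge12$.
Matsumoto~\cite{Matsumoto2013} constructs an infinite family with
$9n/4-6$ edges and proves that $f(n)\le(8n-17)/3$. Li, Zhu, Shao and
Xu~\cite{Li2016} prove that $f(n)\le5n/2-6$ for $n\ge6$. They also find
examples with $5n/2-7$ edges for $n=10,12,14$, which refute the proposed
formula. To our knowledge, the densest infinite family obtained so far
is that of Li, Matsumoto, Zhu, Xu and Jensen~\cite{Li2019}, with
$(7n-14)/3$ edges. These results leave the leading coefficient between
$7/3$ and $5/2$.

We show that the coefficient $5/2$ is correct.

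\begin{The}\label{thm:lower}
For every integer $n\ge3$, there is an edge-critical uniquely
3-colorable planar graph of order $n$ with at least $5n/2-40\sqrt n$
edges.
\end{The}

The closest earlier result concerns \emph{4-critical} graphs, that is,
graphs which are not 3-colorable but whose proper subgraphs all are.
Koester~\cite{Koester1991} proves that a 4-critical planar graph of
order $n$ has at most $5n/2$ edges. Dvo\v r\'ak and
Feghali~\cite{Dvorak2024} show that the coefficient $5/2$ is best
possible. Theorem~\ref{thm:lower} is the counterpart of their theorem
for unique colorability.

For the proof of Theorem~\ref{thm:lower}, we take a rectangular array
of copies of $K_4-e$, the usual device for forcing two vertices to have
the same color. We attach a much smaller graph along its boundary. The
attached graph leaves only one 3-coloring, but a second one appears as
soon as any edge away from the boundary is deleted.

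Although the bound in~\cite{Li2016} is within one of $f(n)$ for
$n=10,12,14$, the difference is unbounded in general.

\begin{The}\label{thm:upper}
Let $G$ be an edge-critical uniquely 3-colorable planar graph of order
$n$. Then $|E(G)|\le5n/2-(n/4)^{1/4}$.
\end{The}

\begin{Cor}\label{cor:limit}
We have $\lim_{n\to\infty}f(n)/n=5/2$. Moreover, for any real numbers
$a$ and $b$, the equality $f(n)=an+b$ holds for only finitely many $n$.
\end{Cor}

We do not determine $f(n)$ exactly. The order of $5n/2-f(n)$ is only
shown to lie between $n^{1/4}$ and $n^{1/2}$.

For the proof of Theorem~\ref{thm:upper}, we associate a linear equation
over $\F$ with each bounded triangular face. The idea that criticality
makes triangles linearly independent is due to
Stiebitz~\cite{Stiebitz1987}, and Koester~\cite{Koester1991} combines
the resulting bound with Euler's formula. Grouping triangles along
common edges is also used in~\cite{Li2016}. The new step is to bound
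the number of groups with at most two triangles in terms of the
dimension of the solution space.

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.
Section~\ref{sec:upper} begins with the lemmas on triangular faces and
ends with the proofs of Theorem~\ref{thm:upper} and
Corollary~\ref{cor:limit}.

\section{Edge-critical graphs with many edges}\label{sec:lower}

\subsection{Essential edges}

Let $e$ be an edge of a graph $G$. An \emph{$e$-coloring} of $G$ is a
map $V(G)\to\F$ under which $e$ is monochromatic and no other edge is.
The edge $e$ is \emph{essential} if $G$ has an $e$-coloring. The next
observation appears in~\cite{Li2016} in terms of edge contraction.

\begin{Lem}[\cite{Li2016}]\label{lem:essential}
Every edge of an edge-critical uniquely 3-colorable graph is essential.
\end{Lem}

\begin{proof}
Let $G$ be such a graph, and suppose that $e$ is not essential. Then
$G-e$ and $G$ have the same 3-colorings. Hence $G-e$ is uniquely
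3-colorable, a contradiction.
\end{proof}

\begin{Lem}\label{lem:extract}
Let $G$ be a uniquely 3-colorable planar graph of order $N$ with at
least $p$ essential edges. Then $f(n)\ge p+2(n-N)$ for every $n\ge N$.
\end{Lem}

\begin{proof}
Choose an edge $uv$ of $G$ and add a new vertex $z$ adjacent to $u$ and
$v$. The new graph is planar and uniquely 3-colorable. Every essential
edge of $G$ remains essential, because $z$ can always be given a color
different from those of $u$ and $v$. The edges $zu$ and $zv$ are also
essential, as we can extend a 3-coloring of $G$ by giving $z$ the color
of $u$ or of $v$. After $n-N$ such steps, we have a uniquely 3-colorable
planar graph $G'$ of order $n$ with at least $p+2(n-N)$ essential edges.

Let $H$ be a uniquely 3-colorable spanning subgraph of $G'$ with as few
edges as possible. Then $H$ is edge-critical. Suppose that an essential
edge $e$ of $G'$ is missing from $H$. An $e$-coloring of $G'$ and a
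3-coloring of $G'$ are then both 3-colorings of $H$. The ends of $e$
have equal colors in the first and different colors in the second,
contrary to the unique 3-colorability of $H$. Therefore
$|E(H)|\ge p+2(n-N)$.
\end{proof}

\subsection{The construction of \texorpdfstring{$Q_{h,w}$}{Q(h,w)}}

A \emph{diamond} consists of two triangles with exactly one common
edge. The common edge is its \emph{spine}, and the two vertices off the
spine are its \emph{tips}. Every 3-coloring of a diamond gives the two
tips the same color.

Let $h,w\ge3$ be integers. Take vertices $s_{i,j}$ for $0\le i\le h$ and
$1\le j\le w$, and vertices $t_{i,j}$ for $1\le i\le h$ and
$0\le j\le w$. For $1\le i\le h$ and $1\le j\le w$, let $D_{i,j}$ be the
diamond with spine $s_{i-1,j}s_{i,j}$ and tips $t_{i,j-1},t_{i,j}$.
Let $Q_{h,w}$ be the union of these $hw$ edge-disjoint diamonds. It has
order $2hw+h+w$. Placing $s_{i,j}$ at the point $(2j-1,2i)$ and
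$t_{i,j}$ at the point $(2j,2i-1)$ gives a plane drawing with straight
edges; see Figure~\ref{fig:Q}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.65cm,y=.65cm,
 v/.style={circle,draw,inner sep=0pt,minimum size=4.5pt}]
\foreach \i in {1,...,4}{\foreach \j in {1,...,4}{
 \draw (2*\j-1,2*\i-2)--(2*\j,2*\i-1)--(2*\j-1,2*\i)--(2*\j-2,2*\i-1)--cycle;
 \draw[very thick] (2*\j-1,2*\i-2)--(2*\j-1,2*\i);}}
\draw[dashed,rounded corners] (1,0)--(1,-1)--(9.2,-1)--(9.2,4)--(7,4);
\foreach \i in {0,...,4}{\foreach \j in {1,...,4}{
 \node[v,fill=black] at (2*\j-1,2*\i) {};}}
\foreach \i in {1,...,4}{\foreach \j in {0,...,4}{
 \node[v,fill=white] at (2*\j,2*\i-1) {};}
 \node[left=2pt] at (0,2*\i-1) {$t_{\i,0}$};}
\node[below left] at (1,0) {$s_{0,1}$};
\end{tikzpicture}
\caption{The graph $Q_{4,4}$. The vertices $s_{i,j}$ are black, the
vertices $t_{i,j}$ are white, and the spines are thick. The dashed edge
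$s_{0,1}s_{2,4}$ is added in Section~\ref{sec:G}.}
\label{fig:Q}
\end{figure}

For $1\le k\le h-1$, define $\varphi_k:V(Q_{h,w})\to\F$ by
\[
\varphi_k(t_{i,j})=
\begin{cases}
1&\text{if } i\le k,\\
2&\text{if } i>k,
\end{cases}
\qquad
\varphi_k(s_{i,j})=
\begin{cases}
0&\text{if $i-k$ is even},\\
2&\text{if $i-k$ is odd and $i<k$},\\
1&\text{if $i-k$ is odd and $i>k$}.
\end{cases}
\]
Put $U=\{t_{i,0}:1\le i\le h\}$.

\begin{Lem}\label{lem:proper}
For $1\le k\le h-1$, the map $\varphi_k$ is a 3-coloring of $Q_{h,w}$,
and no other 3-coloring of $Q_{h,w}$ agrees with $\varphi_k$ on $U$.
\end{Lem}

\begin{proof}
If $i\le k$, then the tips of $D_{i,j}$ have color $1$ and the ends of
its spine have colors $0$ and $2$. If $i>k$, then the tips have color
$2$ and the ends of the spine have colors $0$ and $1$. Thus $\varphi_k$
is a 3-coloring.

Let $\varphi$ be a 3-coloring that agrees with $\varphi_k$ on $U$. The
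tips of each diamond have equal colors, so $\varphi$ agrees with
$\varphi_k$ on every $t_{i,j}$. The vertex $s_{k,j}$ is adjacent to
$t_{k,j}$ and $t_{k+1,j}$, which have colors $1$ and $2$. Hence
$\varphi(s_{k,j})=0$. In each triangle $s_{i-1,j}s_{i,j}t_{i,j}$, two
colors determine the third. Starting from $s_{k,j}$ and moving in both
directions, we obtain $\varphi=\varphi_k$.
\end{proof}

\begin{Lem}\label{lem:defect}
Let $2\le r\le h-1$ and $2\le\ell\le w-1$, and let $e$ be an edge of
$D_{r,\ell}$. Then $Q_{h,w}$ has an $e$-coloring $\varphi$ such that
$\varphi(s_{0,1})\ne\varphi(s_{2,w})$ and $\varphi$ agrees on $U$ with
$\varphi_{r-1}$ or $\varphi_r$.
\end{Lem}

\begin{proof}
Let $(k,k')$ be $(r-1,r)$ or $(r,r-1)$, and let $a\in\{0,2\}$ and
$b\in\{0,1\}$. We specify these choices at the end. Define $\varphi$ as
follows.
\begin{itemize}
\item On the vertices $s_{i,j}$ and $t_{i,j}$ with $j<\ell$, let
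$\varphi=\varphi_k$.
\item On the vertices $s_{i,j}$ with $j>\ell$ and the vertices $t_{i,j}$
with $j\ge\ell$, let $\varphi=\varphi_{k'}$.
\item Color $s_{r-1,\ell},s_{r-2,\ell},\ldots,s_{0,\ell}$ alternately
with $0$ and $2$, starting with $a$.
\item Color $s_{r,\ell},s_{r+1,\ell},\ldots,s_{h,\ell}$ alternately with
$0$ and $1$, starting with $b$.
\end{itemize}
Then $\varphi$ agrees with $\varphi_k$ on $U$. Since $1<\ell<w$, we have
$\varphi(s_{0,1})=\varphi_k(s_{0,1})$ and
$\varphi(s_{2,w})=\varphi_{k'}(s_{2,w})$. Exactly one of these colors is
$0$, because exactly one of $k,k'$ is even. In particular, they are
different.

A diamond $D_{i,j}$ with $j\ne\ell$ is colored entirely by $\varphi_k$
or entirely by $\varphi_{k'}$. If $i<r$, then the tips of $D_{i,\ell}$
have color $1$ and the ends of its spine have colors $0$ and $2$. If
$i>r$, then the tips have color $2$ and the ends of the spine have
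colors $0$ and $1$. Hence every monochromatic edge lies in
$D_{r,\ell}$.

The tips of $D_{r,\ell}$ have colors $1$ and $2$. Its monochromatic
edges are therefore as follows.
\begin{center}
\begin{tabular}{c|l}
$(a,b)$& the only monochromatic edge\\ \hline
$(0,0)$& the spine $s_{r-1,\ell}s_{r,\ell}$\\
$(2,0)$& the edge from $s_{r-1,\ell}$ to the tip of color $2$\\
$(0,1)$& the edge from $s_{r,\ell}$ to the tip of color $1$
\end{tabular}
\end{center}
Interchanging $k$ and $k'$ interchanges the colors of the two tips.
Thus each of the five edges of $D_{r,\ell}$ occurs for some choice of
$k,k',a,b$, and we take a choice that gives $e$.
\end{proof}

\subsection{The construction of \texorpdfstring{$R_h$ and $G_{h,w}$}{R(h) and G(h,w)}}
\label{sec:G}

\paragraph{The construction of \texorpdfstring{$R_h$}{R(h)}.}
Put $L=3h-4$. Let $R_h$ have vertices $x_0,x_1,\ldots,x_{6L-2}$, where
$x_i$ and $x_j$ are adjacent when $1\le|i-j|\le2$. Any three consecutive
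vertices form a triangle. Hence, up to a permutation of the colors, the
only 3-coloring of $R_h$ is the map $\psi$ with
$\psi(x_i)\equiv2i\pmod3$. Note that $\psi(x_{6i+2c})=c$ for
$0\le i\le L-1$ and $c\in\{0,1,2\}$.

\paragraph{The construction of \texorpdfstring{$G_{h,w}$}{G(h,w)}.}
Start with the disjoint union of $Q_{h,w}$ and $R_h$, and add the edge
$s_{0,1}s_{2,w}$. For each $2\le i\le h-1$, add two vertices $p_i,q_i$
and the path $t_{i,0}p_iq_it_{i+1,0}$. Let $y_0,y_1,\ldots,y_{L-1}$ be
the sequence
\[
t_{1,0},\ t_{2,0},\ p_2,\ q_2,\ t_{3,0},\ \ldots,\
p_{h-1},\ q_{h-1},\ t_{h,0}.
\]
Assign lists of colors to these vertices by putting
$\Lambda(t_{1,0})=\{1\}$, $\Lambda(t_{h,0})=\{2\}$, and
\[
\Lambda(t_{i,0})=\{1,2\},\qquad \Lambda(p_i)=\{0,2\},\qquad
\Lambda(q_i)=\{0,1\}\qquad(2\le i\le h-1).
\]
Finally, join $y_i$ to $x_{6i+2c}$ for every $0\le i\le L-1$ and every
$c\in\{0,1,2\}\setminus\Lambda(y_i)$. Let $G_{h,w}$ be the resulting
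graph. When $R_h$ is colored by $\psi$, the edges between $y_i$ and
$R_h$ require precisely that the color of $y_i$ belong to
$\Lambda(y_i)$.

The order of $G_{h,w}$ is
\[
(2hw+h+w)+2(h-2)+(6L-1)=2hw+21h+w-29.
\]
To see that $G_{h,w}$ is planar, extend the drawing of $Q_{h,w}$ as
follows. Draw the paths $t_{i,0}p_iq_it_{i+1,0}$ along the vertical
axis, so that $y_0,\ldots,y_{L-1}$ occur in upward order. Place $x_i$ at
$(-1,i)$ if $i$ is even and at $(-2,i)$ if $i$ is odd, and draw all
edges incident with $R_h$ as straight segments. The edges between the
vertices $y_i$ and $R_h$ preserve the vertical order, so they do not
cross. Draw $s_{0,1}s_{2,w}$ around the bottom and the right side of
$Q_{h,w}$, as in Figure~\ref{fig:Q}.

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:lower}}{Proof of Theorem 1}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first prove two claims for arbitrary $h,w\ge3$.

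\begin{Cla}\label{claim:unique}
The graph $G_{h,w}$ is uniquely 3-colorable.
\end{Cla}

\begin{proof}
Color $R_h$ by $\psi$ and $Q_{h,w}$ by $\varphi_1$, and give every $p_i$
color $0$ and every $q_i$ color $1$. All lists are respected. The
vertices $t_{i,0}$ with $i\ge2$ have color $2$, and $s_{0,1},s_{2,w}$
have colors $2,1$, respectively. Hence this is a 3-coloring of
$G_{h,w}$. Since $G_{h,w}$ contains a triangle, its chromatic number is
three.

Let $\varphi$ be any 3-coloring of $G_{h,w}$. After permuting the
colors, we may assume that $\varphi=\psi$ on $R_h$, so all lists are
respected. If $2\le i\le h-1$ and $\varphi(t_{i,0})=2$, then the lists
give, in turn,
\begin{equation}\label{eq:force}
\varphi(p_i)=0,\qquad\varphi(q_i)=1,\qquad\varphi(t_{i+1,0})=2.
\end{equation}
Also, $\varphi(t_{1,0})=1$ and $\varphi(t_{h,0})=2$. Thus $\varphi$
agrees on $U$ with $\varphi_k$ for some $1\le k\le h-1$. By
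Lemma~\ref{lem:proper}, $\varphi=\varphi_k$ on $Q_{h,w}$. If $k$ is
even, then both ends of the edge $s_{0,1}s_{2,w}$ have color $0$. If $k$
is odd and $k\ge3$, then both have color $2$. Hence $k=1$. Now
\eqref{eq:force} applies for every $2\le i\le h-1$, so $\varphi$ is the
coloring described in the first paragraph.
\end{proof}

\begin{Cla}\label{claim:essential}
The graph $G_{h,w}$ has at least $5(h-2)(w-2)$ essential edges.
\end{Cla}

\begin{proof}
Let $e$ be an edge of $D_{r,\ell}$, where $2\le r\le h-1$ and
$2\le\ell\le w-1$. There are $5(h-2)(w-2)$ such edges. Let $\varphi$ be
the $e$-coloring of $Q_{h,w}$ given by Lemma~\ref{lem:defect}. The edge
$s_{0,1}s_{2,w}$ is not monochromatic, and the lists on $U$ are
respected. Each pair $(\varphi(t_{i,0}),\varphi(t_{i+1,0}))$ is $(1,1)$,
$(1,2)$ or $(2,2)$. For $2\le i\le h-1$, give $(p_i,q_i)$ the colors
$(2,0)$ in the first two cases and $(0,1)$ in the third. Color $R_h$ by
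$\psi$. No further edge becomes monochromatic, so we obtain an
$e$-coloring of $G_{h,w}$.
\end{proof}

Lemma~\ref{lem:extract} applied to a triangle gives $f(n)\ge2n-3$. This
is enough for $3\le n\le900$, since then
$n/2+3\le15\sqrt n+3\le40\sqrt n$.

Now let $n>900$. Put $h=\lceil\sqrt n/3\rceil$ and
$w=\lfloor(n-21h)/(2h+1)\rfloor$. Then $3\le h\le\sqrt n/2$, so
$27h+3\le n$ and hence $w\ge3$. The choice of $w$ ensures that $G_{h,w}$
has order at most $n$ and that $2hw\ge n-23h-w$. By
Claims~\ref{claim:unique} and~\ref{claim:essential} and
Lemma~\ref{lem:extract},
\begin{align*}
f(n)&\ge5(h-2)(w-2)+2(n-2hw-21h-w+29)\\
&=2n+hw-52h-12w+78\\
&\ge\frac{5n}2-\frac{127}2h-\frac{25}2w+78.
\end{align*}
Since $h\le\sqrt n/3+1$ and $w\le n/(2h)\le3\sqrt n/2$, we conclude that
\[
f(n)\ge\frac{5n}2-\Bigl(\frac{127}6+\frac{75}4\Bigr)\sqrt n
\ge\frac{5n}2-40\sqrt n.\qedhere
\]
\end{proof}

\section{An upper bound on the number of edges}\label{sec:upper}

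In this section, $G$ is an edge-critical uniquely 3-colorable plane
graph with $n$ vertices and $m$ edges. The graph $G$ is connected, as
otherwise we could permute the colors in one component. By
Lemma~\ref{lem:essential}, $G$ has an $e$-coloring for every edge $e$.

\subsection{Reduction to a linear system}

Let $\mathcal T$ be the set of bounded faces of $G$ of length three.
Put $t=|\mathcal T|$ and $d=n-t$. For a face $T\in\mathcal T$ with
vertices $u,v,z$ and a vector $\xi\in\F^{V(G)}$, put
$\ell_T(\xi)=\xi(u)+\xi(v)+\xi(z)$. Define
\[
K=\{\xi\in\F^{V(G)}:\ell_T(\xi)=0\text{ for all }T\in\mathcal T\}.
\]
Let $\varphi$ be an $e$-coloring. A triangle that avoids $e$ has colors
$0,1,2$, with sum zero. A triangle that contains $e$ has colors $a,a,b$
with $a\ne b$, and their sum is $b-a$. Therefore
\begin{equation}\label{eq:source}
\ell_T(\varphi)\ne0\quad\text{if and only if $e$ lies on the boundary
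of $T$.}
\end{equation}

\begin{Lem}\label{lem:dimension}
The space $K$ has dimension $d$, and $2m\le5n-d-7$.
\end{Lem}

\begin{proof}
Suppose that $\sum_{T\in\mathcal S}\lambda_T\ell_T=0$, where
$\varnothing\ne\mathcal S\subseteq\mathcal T$ and every $\lambda_T$ is
nonzero. The dual graph of $G$ is connected, and the unbounded face is
not in $\mathcal S$. Hence some edge $e$ lies on exactly one face in
$\mathcal S$. By~\eqref{eq:source}, the sum is nonzero at an
$e$-coloring, a contradiction. Thus the forms $\ell_T$ are linearly
independent, and $\dim K=n-t=d$.

By Euler's formula, $G$ has $m-n+2$ faces. At most $t+1$ of them have
length three, and the others have length at least four. Hence
$2m\ge4(m-n+2)-(t+1)$, which gives $2m\le4n+t-7=5n-d-7$.
\end{proof}

\subsection{A bound for small clusters}

Consider the finest partition of $E(G)$ in which the three edges of each
face in $\mathcal T$ lie in one class. We call its classes
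\emph{clusters}. Each face in $\mathcal T$ belongs to the cluster that
contains its edges. The faces belonging to a cluster can be ordered so
that each one after the first shares an edge with an earlier one. Hence
a cluster with $k$ faces has at most $2k+1$ edges.

A cluster is \emph{small} if it has at most two faces. Thus a small
cluster is a single edge, the edge set of a triangle, or the edge set of
a diamond. Let $\mathcal B$ be the set of small clusters. In each
$B\in\mathcal B$, fix an edge $u_Bv_B$, taking the spine when $B$ is a
diamond. For $\xi\in\F^{V(G)}$, put
$\sigma_B(\xi)=\xi(u_B)-\xi(v_B)$. If $\varphi$ is an $e$-coloring, then
\begin{equation}\label{eq:sign}
\sigma_B(\varphi)\in\{1,-1\}\quad\text{whenever }e\ne u_Bv_B.
\end{equation}

\begin{Lem}\label{lem:detect}
For every $B\in\mathcal B$, there are vectors $\xi,\eta,\zeta\in K$ and
a polynomial $P\in\F[X,Y,Z]$ of degree at most four such that, for all
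$C\in\mathcal B$,
\[
P\bigl(\sigma_C(\xi),\sigma_C(\eta),\sigma_C(\zeta)\bigr)\ne0
\quad\text{if and only if}\quad C=B.
\]
\end{Lem}

\begin{proof}
Write $u=u_B$ and $v=v_B$. By~\eqref{eq:source}, if $\varphi$ is an
$e$-coloring with $e\in B$, then $\ell_T(\varphi)=0$ for every
$T\in\mathcal T$ that does not belong to $B$. To verify that a linear
combination of such colorings lies in $K$, we therefore need only
consider the faces of $B$. We also use the fact that permuting the
colors in an $e$-coloring gives another $e$-coloring.

Suppose first that $B$ has no face. Let $\xi$ be a $uv$-coloring, and
let $\eta=\zeta=0$. Then $\xi\in K$ and $\sigma_B(\xi)=0$.
By~\eqref{eq:sign}, the polynomial $P=1-X^2$ has the required property.

Next suppose that $B$ has one face, with vertices $u,v,z$. Choose a
$uv$-coloring $\theta_1$, a $uz$-coloring $\theta_2$ and a $vz$-coloring
$\theta_3$ whose values on $(u,v,z)$ are $(0,0,1)$, $(0,1,0)$ and
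$(1,0,0)$, respectively. All three have sum $1$ on this face. Hence
$\xi=\theta_2-\theta_1$ and $\eta=\theta_3-\theta_1$ belong to $K$. Let
$\zeta=0$ and $P=XY(X-Y)$. The value of $P$ at
$(\sigma_C(\xi),\sigma_C(\eta),0)$ is nonzero exactly when
$\sigma_C(\theta_1),\sigma_C(\theta_2),\sigma_C(\theta_3)$ are distinct.
For $C=B$, these three values are $0,-1,1$. For $C\ne B$, they lie in
$\{1,-1\}$ by~\eqref{eq:sign}, so two of them are equal.

Finally, suppose that $B$ has two faces $T$ and $T'$, with vertices
$u,v,y$ and $u,v,z$, respectively. For each of the five edges $e$ of
$B$, choose an $e$-coloring. After permuting colors in each of them, we
have the following values for some $\varepsilon\in\{1,-1\}$.
\[
\begin{array}{c|c|cccc|cc}
 &e&u&v&y&z&\ell_T&\ell_{T'}\\ \hline
\theta_1&uy&0&1&0&2&1&0\\
\theta_2&vy&1&0&0&2&1&0\\
\theta_3&uz&0&1&2&0&0&1\\
\theta_4&vz&1&0&2&0&0&1\\
\theta_5&uv&0&0&1&\varepsilon&1&\varepsilon
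\end{array}
\]
The last two columns show that the vectors
\[
\xi=\theta_1-\theta_2,\qquad
\eta=\theta_3-\theta_4,\qquad
\zeta=\theta_1+\theta_2+\varepsilon(\theta_3+\theta_4)+\theta_5
\]
belong to $K$. Let $P=XY(1-Z^2)$. We have
$(\sigma_B(\xi),\sigma_B(\eta),\sigma_B(\zeta))=(1,1,0)$, and
$P(1,1,0)=1$.

Let $C\ne B$, and put $a_i=\sigma_C(\theta_i)$ for $1\le i\le5$.
By~\eqref{eq:sign}, each $a_i$ is $1$ or $-1$. If $a_1=a_2$ or
$a_3=a_4$, then $\sigma_C(\xi)\sigma_C(\eta)=0$. Otherwise
$a_1+a_2=a_3+a_4=0$, so $\sigma_C(\zeta)=a_5$ and
$1-\sigma_C(\zeta)^2=0$. In both cases, $P$ vanishes at
$(\sigma_C(\xi),\sigma_C(\eta),\sigma_C(\zeta))$.
\end{proof}

We now apply the standard dimension argument for spaces of polynomials;
see~\cite{Babai1992}.

\begin{Lem}\label{lem:small}
We have $|\mathcal B|\le\binom{d+4}4$ and
$m\le 7t/3+\binom{d+4}4$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:dimension}, $K$ has a basis
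$\kappa_1,\ldots,\kappa_d$. For $C\in\mathcal B$, let
\[
\pi_C=(\sigma_C(\kappa_1),\ldots,\sigma_C(\kappa_d))\in\F^d.
\]
If $\xi=\sum_i c_i\kappa_i$, then $\sigma_C(\xi)$ is the value of the
linear form $\sum_i c_iX_i$ at $\pi_C$. For each $B\in\mathcal B$,
substitute the linear forms corresponding to $\xi,\eta,\zeta$ into the
polynomial of Lemma~\ref{lem:detect}. This gives a polynomial
$P_B\in\F[X_1,\ldots,X_d]$ of degree at most four such that
$P_B(\pi_C)\ne0$ if and only if $C=B$. Evaluating a linear relation
among these polynomials at $\pi_B$ shows that the coefficient of $P_B$
is zero. Hence they are linearly independent. There are $\binom{d+4}4$
monomials of degree at most four in $d$ variables, so
$|\mathcal B|\le\binom{d+4}4$.

Every cluster outside $\mathcal B$ has at least three faces, so there
are at most $t/3+|\mathcal B|$ clusters in all. Since a cluster with $k$
faces has at most $2k+1$ edges, summing over the clusters gives
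$m\le2t+t/3+|\mathcal B|$.
\end{proof}

\subsection{\texorpdfstring{Proofs of Theorem~\ref{thm:upper} and
Corollary~\ref{cor:limit}}{Proofs of Theorem 2 and Corollary 3}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a plane drawing of $G$, and put $g=5n-2m$. By
Lemma~\ref{lem:dimension}, $d\ge0$ and $g\ge d+7$. In particular,
$t\le n$ and $g\ge7$. Lemma~\ref{lem:small} now gives
\[
\frac{5n-g}2=m\le\frac{7n}3+\frac{(d+4)^4}{24}
\le\frac{7n}3+\frac{(g-3)^4}{24}.
\]
Multiplying by $24$ and rearranging, we obtain
\[
4n\le12g+(g-3)^4\le3g^3+(g-3)g^3=g^4.
\]
Therefore $m=5n/2-g/2\le5n/2-(n/4)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Theorems~\ref{thm:lower} and~\ref{thm:upper} give
\[
(n/4)^{1/4}\le\frac{5n}2-f(n)\le40\sqrt n
\]
for every $n\ge3$. Hence $f(n)/n$ tends to $5/2$. If $f(n)=an+b$ for
infinitely many $n$, then $a=5/2$. Thus $(n/4)^{1/4}\le-b$ for
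infinitely many $n$, which is impossible.
\end{proof}

\end{document}
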